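# When does a transcendental Julia set have dimension greater than one?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a transcendental entire function has hyperbolic dimension greater than one if $f(z)=o(z)$ on a curve to infinity, or on a set of uniformly positive density. No hypothesis on singular values or growth is needed. The result extends to meromorphic functions with a direct tract and answers a question of Waterman. We also construct a transcendental entire function whose Julia set is connected and has Hausdorff dimension one and packing dimension two. This function is $O(z)$ outside a set of finite area, so $o(z)$ cannot be replaced by $O(z)$ in the first theorem.

## 1. Introduction

Let $J(f)$ be the Julia set of $f$ and $K(f)$ the set of points with bounded orbit. A *hyperbolic set* is a compact forward invariant subset of $\mathbb C$ on which $|(f^k)'|>1$ for some $k$. Such sets lie in $J(f)\cap K(f)$. The supremum of their Hausdorff dimensions is the *hyperbolic dimension* $\dim_{\rm hyp}f$.

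A *direct tract* of a meromorphic function $f$ is an unbounded domain $D$, with piecewise smooth boundary and unbounded complement, such that $f$ has no poles in $D$, $|f|>R$ in $D$ and $|f|=R$ on $\partial D$, for some $R>0$. Every transcendental entire function has one. The tract is *logarithmic* if $f:D\to\{|w|>R\}$ is a universal covering.

### Known results

Baker [Ba] showed that $\dim_H J(f)\ge1$ for every transcendental entire $f$. Stallard [St] proved strict inequality when the singular values are bounded. Barański, Karpińska and Zdunik [BKZ] proved that $\dim_{\rm hyp}f>1$ whenever $f$ has a logarithmic tract.

Waterman [Wa] extended this to simply connected direct tracts, assuming that the restriction of $f$ to the tract has no singular values in a sequence of annuli of fixed modulus tending to infinity. He asked whether $\dim_HJ(f)>1$ whenever $f$ has a direct tract with an unbounded boundary component. Other results require regular growth. For example, [BK] obtains dimension two under such a condition, which forces finite order.

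In the other direction, Bishop [Bi] constructed the first transcendental entire function with $\dim_HJ(f)=1$. This example and the later ones in [Zh, BL] are built around multiply connected wandering domains, so their Julia sets are disconnected. To my knowledge, no example without such domains was known. Nor was the pair $(\dim_HJ,\dim_PJ)=(1,2)$ known to occur, where $\dim_P$ is packing dimension; see [Bu] for the known pairs. For polynomials, a connected Julia set of dimension one is a circle or a segment [Zd]; see [GX] for the rational case.

### New results

Let $\gamma$ denote analytic capacity. A closed set $S$ is *$\delta$-thick at scale $t$* if
$$\gamma(S\cap\{t\le|z|\le2t\})\ge\delta t .$$
It is *thick* if this holds for some $\delta>0$ and all large $t$.

A continuum $E$ has $\gamma(E)\ge\frac14\operatorname{diam}E$, and every compact set has $\gamma(E)\ge\sqrt{\operatorname{area}(E)/\pi}$. Hence every closed unbounded connected set is thick. So is every closed set that occupies a fixed proportion of each large annulus $\{t\le|z|\le2t\}$.

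**Theorem A.** *Let $f$ be a transcendental entire function or, more generally, a meromorphic function with a direct tract. If $f(z)/z\to0$ as $z\to\infty$ in some thick set, then*
$$\dim_H\big(J(f)\cap K(f)\big)\ge\dim_{\rm hyp}f>1 .$$

Taking the thick set to be an unbounded boundary component of the tract answers Waterman's question affirmatively. The theorem also covers every transcendental entire function that is bounded on a curve to infinity, in particular every one with a finite asymptotic value. It follows from a purely local statement.

**Theorem B.** *For every $\delta>0$ there is $\Lambda>2$ with the following property. Let $f$ be meromorphic near $\mathcal A=\{r\le|z|\le\Lambda r\}$. Suppose that both sets*
$$\{z\in\mathcal A:|f(z)|\le r\},\qquad\{z\in\mathcal A:|f(z)|\ge\Lambda r\}$$
*are $\delta$-thick at every scale $t\in[r,\Lambda r/2]$. Then $\mathcal A$ contains a hyperbolic set of Hausdorff dimension greater than one.*

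One might now expect multiply connected wandering domains to be the only source of dimension one. They are not.

**Theorem C.** *There is a transcendental entire function $f$ such that:*

1. *$J(f)$ is a connected subset of $\mathbb C$, and every Fatou component is a bounded, simply connected wandering domain;*
2. *$\dim_HJ(f)=1$ and $\dim_PJ(f)=2$;*
3. *$|f(z)|\le C|z|$ outside a set of finite area.*

*Moreover, given any gauge function $h$ with $h(t)=o(t)$ as $t\to0$, we can arrange that $\mathcal H^h(J(f))=0$.*

By (3), Theorem A fails if $f(z)/z$ is only assumed to be bounded on the thick set.

### Methods

Both proofs concern sums of $1/|(f^n)'|$ over preimages, as in [BKZ]. For Theorem B, critical values prevent us from constructing inverse branches in advance. Instead we pull back bounded holomorphic functions, which is insensitive to branching, and apply Tolsa's theorem [To]. Univalent branches are extracted only at the end, by a shrinking-discs argument of the kind used for rational maps in [PRS].

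For Theorem C we create wandering domains by successive approximation, a method due to Eremenko and Lyubich [EL]. The new ingredient is a form of Runge's theorem that controls these sums off the set of approximation (Lemma 5).

Throughout, $dA$ is area, $ds$ is arc length, and $D(a,r)$ is an open disc.

## 2. Two lemmas on analytic capacity

For compact $E$, $\gamma(E)$ is the maximum of $|h'(\infty)|=\lim_{z\to\infty}|zh(z)|$ over functions $h$ holomorphic on $\widehat{\mathbb C}\setminus E$ with $|h|\le1$ and $h(\infty)=0$. It is monotone, and a circle or closed disc of radius $s$ has capacity $s$. We write
$$\mathcal C\mu(z)=\int\frac{d\mu(\zeta)}{z-\zeta},\qquad\text{so that}\quad\bar\partial\,\mathcal C\mu=\pi\mu .$$

**Tolsa's theorem** [To]. *There is an absolute constant $C_0\ge1$ such that the following hold for compact sets.*

* **(T1)** *If $\gamma(E)>0$, then $E$ supports a probability measure $\mu$ with $|\mathcal C\mu|\le C_0/\gamma(E)$ almost everywhere in $\mathbb C$.*
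* **(T2)** *If $E\subset\bigcup_iE_i$, then $\gamma(E)\le C_0\sum_i\gamma(E_i)$.*

**Lemma 1.** *Let $X$ be compact. Let $v$ be smooth on $\mathbb C\setminus X$, with $|v|\le M$ and $v(z)=1/z+O(|z|^{-2})$ at infinity. Suppose that $\bar\partial v=\pi\nu$ off $X$, where $\nu$ is a bounded measurable function with compact support. Then, with an absolute constant $C$,*
$$1\le C(M+1)\big(\gamma(X)+\|\nu\|_{L^1}\big).$$

*Proof.* The function $\mathcal C\nu$ is continuous and vanishes at infinity. So the sets $Z_k=\{\operatorname{Re}(i^k\mathcal C\nu)\ge1\}$, $0\le k\le3$, are compact. If $\gamma(Z_k)>0$, take $\mu$ on $Z_k$ from (T1). By Fubini's theorem,
$$1\le\Big|\int\mathcal C\nu\,d\mu\Big|=\Big|\int\nu\,\mathcal C\mu\,dA\Big|\le\frac{C_0\|\nu\|_1}{\gamma(Z_k)} .$$
Thus $\gamma(Z_k)\le C_0\|\nu\|_1$ in every case.

Off $X\cup\bigcup_kZ_k$, the function $v-\mathcal C\nu$ is holomorphic and bounded by $M+2$. Its derivative at infinity is $1-\int\nu\,dA$. By (T2),
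$$1-\|\nu\|_1\le(M+2)\,C_0\big(\gamma(X)+4C_0\|\nu\|_1\big).\qquad\square$$

**Lemma 2.** *For every $\delta>0$ there are $L\ge12$ and $\varepsilon,\eta\in(0,1)$ with the following property. Let $X$ be a compact subset of $B=\{1/L\le|z|\le L\}$, and let $u$ be holomorphic on $\operatorname{int}B\setminus X$ with $|u|\le2$. Suppose that $K_0,K_1\subset\{1\le|z|\le2\}\setminus X$ are compact sets of capacity at least $\delta$, with $|u|<\varepsilon$ on $K_0$ and $|u-1|<\varepsilon$ on $K_1$. Then $\gamma(X)\ge\eta L$.*

*Proof.* Put $M=C_0/\delta$. Mollify the measures given by (T1) on $K_0$ and $K_1$. We obtain smooth probability densities $\mu_0,\mu_1$ supported in $\{1/2<|z|<3\}\setminus X$, such that $|\mathcal C\mu_j|\le M$ everywhere and $|u-j|<\varepsilon$ on $\operatorname{supp}\mu_j$.

The function $H=\mathcal C\mu_1-\mathcal C\mu_0$ is bounded by $2M$. Since the two masses are equal, $|H(z)|\le C|z|^{-2}$ for $|z|\ge6$.

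Take a smooth cutoff $0\le\theta\le1$, compactly supported in $\operatorname{int}B$ and equal to $1$ on $\{2/L\le|z|\le L/2\}$, with $|\nabla\theta|\le C/|z|$. Then
$$\int|H\,\bar\partial\theta|\,dA\le C(M+1)/L .$$
Off $X$, define $v=\mathcal C\mu_1-\theta uH$. Then $|v|\le5M$ and
$$\bar\partial v=\pi(1-u)\mu_1+\pi u\mu_0-uH\,\bar\partial\theta .$$
Lemma 1 gives $1\le C'(M+1)\big(\gamma(X)+\varepsilon+(M+1)/L\big)$, with $C'$ absolute. Choose $\varepsilon$ small and $L$ large in terms of $M$. Then $\gamma(X)$ has a positive lower bound depending only on $\delta$. $\square$

## 3. Proofs of Theorems A and B

Take $L,\varepsilon,\eta$ from Lemma 2. Put $\eta'=\eta/(2C_0)$, choose an integer $N>8/(\eta'\varepsilon)$, and set $\Lambda=L^{6N+3}$. Let $f$ be as in Theorem B; it is nonconstant.

Define $2N$ disjoint *blocks* in the interior of $\mathcal A$ by
$$B_j=\{s_j/L^2\le|z|\le s_j\},\qquad s_j=rL^{3j+1},\qquad1\le j\le2N .$$
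Let $Y_0$ be the union of the first $N$ blocks, $Y_1$ the union of the last $N$, and $Y=Y_0\cup Y_1$. Call a compact set $E$ *$\kappa$-large* if $\gamma(E\cap B_j)\ge\kappa s_j$ for all $2N$ values of $j$.

### 3.1. Each half of a large set has a large preimage

**Lemma 3.** *If $E$ is $\eta'$-large and $a\in\{0,1\}$, then $Y\cap f^{-1}(E\cap Y_a)$ is $\eta$-large.*

*Proof.* For each block $B_j\subset Y_a$, let $h_j$ be extremal for $\gamma(E\cap B_j)$, and put $\chi_j(w)=wh_j(w)/h_j'(\infty)$. This function is holomorphic off $E\cap B_j$, and $\chi_j(\infty)=1$.

For $|w|\le s_j$ we have $|\chi_j(w)|\le|w|/(\eta's_j)$. For $|w|>s_j$, the Schwarz lemma gives first $|\chi_j(w)|\le1/\eta'$ and then $|\chi_j(w)-1|\le2s_j/(\eta'|w|)$.

Let $\chi$ be the average of these $N$ functions. Summing two geometric series gives
$$\Big|\chi(w)-\frac{\#\{j:B_j\subset Y_a,\ s_j<|w|\}}N\Big|\le\frac8{\eta'N}<\varepsilon\qquad(w\notin E\cap Y_a).$$
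Thus $|\chi|\le2$. Also $|\chi|<\varepsilon$ for $|w|\le r$, and $|\chi-1|<\varepsilon$ for $\Lambda r\le|w|\le\infty$.

The function $u=\chi\circ f$ is holomorphic off $f^{-1}(E\cap Y_a)$. Apply Lemma 2 to it in any block $B_k$, after dividing the variable by $s_k/L$. The hypothesis of Theorem B supplies $K_0$ and $K_1$. We get $\gamma(B_k\cap f^{-1}(E\cap Y_a))\ge\eta s_k$. $\square$

### 3.2. Inverse branches

In the rest of this section, constants may depend on $f$, $r$ and $\delta$, but not on $n$.

Choose $d>0$ such that $2d<\operatorname{dist}(Y_0,Y_1)$ and the closed $d$-neighbourhood $Y'$ of $Y$ lies in $\mathcal A$. By compactness there is $d_0\in(0,d)$ with this property: if $z,f(z)\in Y$, then the component of $f^{-1}(D(f(z),d_0))$ containing $z$ is relatively compact in $D(z,d)$. That component is mapped properly onto $D(f(z),d_0)$.

An *$n$-chain* is a sequence $z_0,\dots,z_n\in Y$ with $f(z_{i+1})=z_i$.

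**Lemma 4.** *There are finite sets $P_n$ with $\#P_n=O(n^5)$ such that the following holds. Let $(z_i)$ be an $n$-chain, let $2s\le d_0$, and suppose that $D(z_0,2s)\cap P_n=\emptyset$. Then there are univalent maps $\psi_i:D(z_0,s)\to D(z_i,d_0)$ with $\psi_0=\mathrm{id}$, $\psi_i(z_0)=z_i$ and $f\circ\psi_{i+1}=\psi_i$.*

*Proof.* Choose a set $P$ of $O(n^4)$ points that meets every disc $D(z,d_0/(16n^2))$, $z\in Y$, and contains the finitely many finite critical values of $f|_{Y'}$. Let $P_n$ consist of the points $f^i(p)$, $p\in P$, $0\le i\le n$, that are defined and finite.

We construct $\psi_i$ inductively on $D(z_0,t_i)$, where $t_i=(2-i/n)s$. The image of $\psi_i$ misses $P$, because $D(z_0,2s)$ misses $P_n$. Hence $\psi_i$ has a univalent lift
$$\psi_{i+1}:D(z_0,t_i)\to D(z_{i+1},d)$$
taking $z_0$ to $z_{i+1}$. The image of this lift also misses $P$. The Koebe quarter theorem therefore gives $t_i|\psi_{i+1}'(z_0)|\le d_0/(4n^2)$. Since $1-t_{i+1}/t_i\ge1/(2n)$, the Koebe growth theorem shows that $\psi_{i+1}(D(z_0,t_{i+1}))\subset D(z_{i+1},d_0)$. $\square$

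### 3.3. Proof of Theorem B

Let $n$ be large and put $\rho=n^{-6}$. Consider the $O(\rho^{-2})$ closed squares of a grid of side $\rho$ that meet $Y$. For such a square $Q$, with centre $c_Q$, put $\Delta_Q=D(c_Q,2\rho)$.

Call $Q$ *good* if $\operatorname{dist}(c_Q,P_n)>11\rho$, and *bad* otherwise. There are $O(n^5)$ bad squares, so
$$\sum_{Q\text{ bad}}\gamma(Q)=O(1/n).\tag{1}$$

Let $Q$ be good. By Lemma 4 with $s=5\rho$, each $n$-chain with $z_0\in Q$ gives a branch $\psi=\psi_n$ of $f^{-n}$ on $D(c_Q,4\rho)$. Let $\mathcal B_Q$ be the finite set of distinct branches obtained in this way. Their images are pairwise disjoint subsets of $Y'$. Put $\ell(\psi)=\operatorname{diam}\psi(\Delta_Q)$. By Koebe distortion,
$$\ell(\psi)\asymp\rho\,|\psi'(w)|\qquad(w\in\overline{\Delta_Q}).\tag{2}$$

Each branch has an *itinerary* $\omega\in\{0,1\}^n$, defined by $z_i\in Y_{\omega_i}$ for $0\le i<n$. It does not depend on the chain chosen, because $f^{n-i}(\psi(c_Q))$ is within $d$ of $Y_{\omega_i}$.

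For good squares $Q,Q'$, draw an arrow $Q\to Q'$ if
$$\sum_{\psi\in\mathcal B_Q,\ \psi(Q)\cap Q'\ne\emptyset}\ell(\psi)>\rho^{-3}.\tag{3}$$

**Claim.** *For large $n$, this directed graph has a cycle.*

Call $(Q,Q',\psi)$ *light* if $Q,Q'$ are good, $\psi\in\mathcal B_Q$, $\psi(Q)$ meets $Q'$, and there is no arrow $Q\to Q'$. The sum of $\ell(\psi)$ over all light triples is $O(\rho^{-7})$. There are $2^n$ itineraries, so we can fix one, $\omega$, with
$$\sum_{\text{light triples with itinerary }\omega}\ell(\psi)=O(2^{-n}n^{42}).\tag{4}$$

Call a family $\mathcal S$ of good squares *ample* if its union $|\mathcal S|$ is $\eta'$-large. Since $\gamma(B_j)=s_j$, it follows from (1) and (T2) that the family of all good squares is ample for large $n$.

Suppose that $\mathcal S$ is ample, and let $\mathcal S^+$ be the family of endpoints of arrows starting in $\mathcal S$. Define
$$E_0=Y\cap|\mathcal S|,\qquad E_{i+1}=Y\cap f^{-1}(E_i\cap Y_{\omega_i}).$$
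By Lemma 3, $E_n$ is $\eta$-large.

Every $z\in E_n$ lies in $\psi(Q)$ for some $Q\in\mathcal S$ and some $\psi\in\mathcal B_Q$ with itinerary $\omega$. Let $Q'$ be a grid square containing $z$. Then $Q'$ is bad, or $Q'\in\mathcal S^+$, or $(Q,Q',\psi)$ is light. By (T2), (1) and (4),
$$\eta s_j\le C_0\big(\gamma(|\mathcal S^+|\cap B_j)+o(1)\big)$$
for all $j$, uniformly in $\mathcal S$. So $\mathcal S^+$ is ample when $n$ is large. Ample families are nonempty, so the graph has arbitrarily long directed paths. It is finite, and the claim follows.

Now consider an arrow $Q\to Q'$. By (2), a branch with $\sup_{\Delta_Q}|\psi'|>1/4$ has an image of area at least $c\rho^2$. The images are disjoint, so there are $O(\rho^{-2})$ such branches, and they contribute $O(\rho^{-2})$ to (3). Discard them.

Each remaining branch in (3) maps $\overline{\Delta_Q}$ to a set of diameter at most $\rho$ that meets $Q'$, hence into $\Delta_{Q'}$. By (2) and (3), these branches satisfy $\sum\inf_{\Delta_Q}|\psi'|\ge2$ for large $n$.

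Compose them in all possible ways along a cycle, say of length $p$. We obtain finitely many branches $\Psi$ of $f^{-np}$ that contract a closed disc into its interior, have disjoint images, and satisfy $\sum\inf|\Psi'|\ge2$. Hence $\sum\inf|\Psi'|^t>1$ for some $t>1$. By Bowen's formula [Bo], the limit set $\Omega$ of this conformal iterated function system has dimension at least $t$. The set $\bigcup_{i<np}f^i(\Omega)\subset Y'$ is the required hyperbolic set. $\square$

### 3.4. Proof of Theorem A

Let $S$ be the thick set, with constant $\delta\le1/4$, and let $\Lambda=\Lambda(\delta)$. For large $r$ we have $|f(z)|\le|z|/\Lambda\le r$ on $S\cap\mathcal A$.

Let $D$ be a direct tract. By [BRS, Theorem 2.1],
$$\frac1{\log r}\,\max_{z\in D,\ |z|=r}\log|f(z)|\to\infty .$$
So for large $r$ some component of $\{z\in D:|f(z)|>\Lambda r\}$ meets $\{|z|=r\}$. By the maximum principle this component is unbounded, so it contains a curve crossing $\mathcal A$. Theorem B applies. $\square$

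## 4. Runge approximation with control of preimages

Put $\beta(w)=(1+|w|)^{-3/2}$. Bounding $\beta(w)$ by $|w|^{-3/2}$ and rescaling, we find an absolute constant $C_1$ with
$$\frac1{2\pi}\int_{\mathbb C}\frac{\beta(w)}{|w-a|}\,dA(w)\le C_1|a|^{-1/2}.\tag{5}$$

**Lemma 5.** *Let $X$ be a finite union of disjoint closed Jordan domains with analytic boundaries. Let $g$ be holomorphic near $X$, with $|g|>2T>0$ on $\partial X$. Let $\varphi\ge0$ be continuous with compact support, and put $I=\int_{\partial X}\varphi\,ds$. Then there are polynomials $F_k$ such that:*

**(a)** *$F_k\to g$ and $F_k'\to g'$ uniformly on $X$;*

**(b)** *$F_k\to\infty$ locally uniformly off $X$;*

**(c)** $\displaystyle\limsup_{k\to\infty}\ \sup_{|w|\le T}\sum_{z\notin X,\ F_k(z)=w}\frac{\varphi(z)}{|F_k'(z)|}\le\frac I{2\pi T}$;

**(d)** $\displaystyle\limsup_{k\to\infty}\int_{\mathbb C\setminus X}\varphi\,|F_k'|\,\beta(F_k)\,dA\le C_1T^{-1/2}I$.

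*Proof.* We use Hilbert's lemniscate theorem in the following form. There is a polynomial $S$ such that:

* $|S|<1$ on $X$, and $X'=\{|S|\le1\}$ lies in any prescribed neighbourhood of $X$;
* $\Gamma=\{|S|=1\}$ contains no critical point of $S$;
* $\int_\Gamma\varphi\,ds$ is as close to $I$ as we wish.

To see this, let $G$ be the Green function of $\widehat{\mathbb C}\setminus X$ with pole at infinity. As $\partial X$ is analytic, the curves $\{G=\tau\}$ converge smoothly to $\partial X$ as $\tau\to0$. Suitably normalized Fekete polynomials $p_k$ have their zeros in $X$ and satisfy $k^{-1}\log|p_k|\to G$ locally uniformly off $X$; see [Ra, §5.5]. These functions are harmonic, so their derivatives converge too. Together with the maximum principle, this shows that $\{|p_k|=e^{k\tau}\}$ converges smoothly to $\{G=\tau\}$. Take $S=e^{-k\tau}p_k$, with $\tau$ small and then $k$ large.

By Runge's theorem, choose a polynomial $P$ with $P,P'$ close to $g,g'$ on $X'$. We may arrange that $|P|>2T$ on $X'\setminus X$, and that $\int_{X'\setminus X}\varphi|P'|\,dA$ is as small as we wish. Consider
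$$F=P+S^m,\qquad m\to\infty .$$
For each $b>0$, we have $F\to P$ and $F'\to P'$ uniformly on $\{|S|\le e^{-b}\}$, while $F/S^m\to1$ uniformly on $\{|S|\ge e^b\}$.

*Preimages.* Let $|w|\le T$. The solutions of $F=w$ outside $X$ tend uniformly to $\Gamma$. Divide $\Gamma$ into finitely many short arcs. Near each arc, $\zeta=\log S$ is a conformal coordinate, and the equation $F=w$ becomes
$$\zeta-\frac1m\log(w-P)\in\frac{2\pi i}m\mathbb Z .$$
The left side is $O(1/m)$-close to $\zeta$ in $C^1$, uniformly in $w$, so it is injective for large $m$. Thus distinct solutions lie within $O(1/m)$ of distinct points of $(2\pi i/m)\mathbb Z$. At a solution,
$$|F'|=(1+o(1))\,m\,|S'/S|\,|w-P|,\qquad|w-P|\ge T .$$
On $\Gamma$ we have $ds=|S/S'|\,|d\zeta|$. Comparison with a Riemann sum gives
$$\limsup_{m\to\infty}\ \sup_{|w|\le T}\sum_{z\notin X,\ F(z)=w}\frac{\varphi(z)}{|F'(z)|}\le\frac1{2\pi T}\int_\Gamma\varphi\,ds.\tag{6}$$

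*The integral.* Use $|F'|\le|P'|+|(S^m)'|$ in the integral in (d). By dominated convergence, the upper limit of the contribution of $|P'|$ is at most $\int_{X'\setminus X}\varphi|P'|\,dA$.

Fix a narrow collar $\{e^{-b}<|S|<e^b\}$ of $\Gamma$. Outside it, the contribution of $|(S^m)'|$ tends to zero exponentially. Inside it, write $\log S=x+iy$ and substitute $t=e^{mx}$. The contribution of the collar becomes
$$\int_{e^{-mb}}^{e^{mb}}\int\beta(P+te^{imy})\,\varphi\,|S/S'|\,dy\,dt,$$
where $P$, $\varphi$ and $S/S'$ are evaluated at the point with coordinates $(m^{-1}\log t,\,y)$.

The integrand is bounded by a constant times $(1+t)^{-3/2}$. For fixed $t$, the evaluation point tends to $\Gamma$, and the rapidly rotating factor $e^{imy}$ averages over the unit circle. So the limit is
$$\int_\Gamma\varphi(z)\,\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}\beta(P(z)+te^{i\vartheta})\,d\vartheta\,dt\,ds\le C_1T^{-1/2}\int_\Gamma\varphi\,ds,\tag{7}$$
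by (5).

Finally, choose $S$ and $P$ successively with errors tending to zero, and for each choice take $m$ sufficiently large. The resulting polynomials satisfy (a) and (b), while (6) and (7) give (c) and (d). $\square$

## 5. The construction for Theorem C

Enlarging $h$ if necessary, assume that $h(t)\ge t/\log(1/t)$ for small $t$. Then $\mathcal H^h$-null sets have dimension at most one. Since $h(t)=o(t)$, every set of $\sigma$-finite length is $\mathcal H^h$-null.

We divide the plane into *cells*, on which $f$ is nearly constant, and thin *walls*, which will contain the Julia set.

### 5.1. The inductive hypotheses

The absolute constants $A$ and $q\ge2$ are fixed below, in that order, with $q$ an integer. Put
$$c_n=3\cdot16^n,\qquad D_n=\overline{D(c_n,1)} .$$
For $n\ge q$ we construct:

* a radius $R_n\in[16^n,2\cdot16^n]$, and the disc $X_n=\{|z|\le R_n\}$;
* a cell $V_n\subset\{R_n<|z|<R_{n+1}\}$, which is a closed analytic Jordan domain with $D_n\subset\operatorname{int}V_n$;
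* the wall $W_n=\{R_n\le|z|\le R_{n+1}\}\setminus\operatorname{int}V_n$, of area at most $2^{-n}$;
* a continuous, compactly supported weight $\varphi_n\ge0$, positive on $W_n$;
* a polynomial $f_n$.

Put $\sigma(n)=n+q$ for $n\ge q$. To start, set $R_q=16^q$ and $V_{q-1}=X_q$. Choose an integer $\sigma(q-1)\ge q$ with $c_{\sigma(q-1)}>e^{R_q}$, and let $f_q\equiv c_{\sigma(q-1)}$.

At stage $n$ we have $f_n$, $R_n$, and all objects with smaller index. Write $W^n=\bigcup_{q\le j<n}W_j$. For a polynomial $F$, define
$$\mathcal L_n[F](w)=\sum_{q\le j<n}\ \sum_{z\in W_j,\ F(z)=w}\frac{\varphi_j(z)}{|F'(z)|}\in[0,\infty],\qquad\mathcal L_n=\mathcal L_n[f_n].$$
We maintain four conditions.

**(H1)** $|f_n|>e^{R_j}$ on $\partial X_j$ for $q\le j\le n$, and $f_n(V_j)\subset\operatorname{int}D_{\sigma(j)}$ for $q-1\le j<n$.

**(H2)** $\mathcal L_n+2^{-n}<\varphi_j$ on $W_j$ for $q\le j<n$.

**(H3)** $\int_{\mathbb C}\mathcal L_n\,\beta\,dA<2^n$.

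**(H4)** $\int_{\partial X_n}\mathcal L_n\,ds\le A8^{n-1}$.

They hold for $n=q$, because $\mathcal L_q=0$. Assume that they hold at stage $n$, and put $T=16^{n+q}$. Note that $e^{R_n}>2T$ and $T\ge2\cdot16^{n+1}$.

The function $\mathcal L_n$ is upper semicontinuous, and finite except at finitely many points. Moreover, if $F_k\to f_n$ uniformly on $X_n$ and $w_k\to w$ with $|w|\le T$, then
$$\limsup_{k\to\infty}\mathcal L_n[F_k](w_k)\le\mathcal L_n(w).\tag{8}$$
Indeed, the walls are compact. If $\mathcal L_n(w)<\infty$, the preimages of $w$ in the walls are simple, and by Rouché's theorem each persists as exactly one nearby preimage. In (8) these preimages lie in $\operatorname{int}X_n$, by (H1).

### 5.2. The inductive step

**Step 1: the position of the next wall.** By (H3), the integral of $\mathcal L_n$ over $\{|w|\le2\cdot16^{n+1}\}$ is $O(128^n)$. Averaging in polar coordinates, we find $R_{n+1}\in[16^{n+1},2\cdot16^{n+1}]$ and $\alpha\in[\pi/2,3\pi/2]$ with the following property. On the circle $\partial X_{n+1}$ and on the slit $\{te^{i\alpha}:R_n\le t\le R_{n+1}\}$, the function $\mathcal L_n$ is finite and has arc length integral $O(8^n)$. The implied constants are absolute.

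Let $\Sigma_n$ be the union of this circle, this slit and $\partial X_n$. It has length $O(16^n)$. By (H2), $\mathcal L_n$ is also finite on $\partial X_n$.

A finite upper semicontinuous function on a compact set is a decreasing limit of continuous functions. Using (H4), we can therefore choose $\varphi_n$ with $\mathcal L_n+2^{-n}<\varphi_n$ on $\Sigma_n$ and $\int_{\Sigma_n}\varphi_n\,ds\le A8^{n-1}+C_28^n$. Here $C_2$ is absolute and independent of $A$ and $q$. Fix $A=2C_2$. Then
$$\int_{\Sigma_n}\varphi_n\,ds\le A8^n,\qquad\mathcal L_n+2^{-n}<\varphi_n\ \text{ on a neighbourhood of }\Sigma_n.\tag{9}$$

**Step 2: the points that stay in the old walls have zero length.** Let
$$K_n=\{z:f_n^k(z)\in W^n\text{ for all }k\ge0\}.$$
This set is empty if $n=q$, so suppose that $n>q$. The function $\Phi=\sum_{j<n}\varphi_j1_{W_j}$ is bounded above and away from zero on $W^n$. By (H2) there is $\kappa<1$ with
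$$\sum_{z\in W^n,\ f_n(z)=w}\frac{\Phi(z)}{|f_n'(z)|}\le\kappa\,\Phi(w)\qquad(w\in W^n).$$
Iterating gives
$$\sum_z\frac1{|(f_n^k)'(z)|}\le C\kappa^k\qquad(w\in W^n),\tag{10}$$
where the sum is over the $z\in f_n^{-k}(w)$ whose orbit up to time $k$ lies in $W^n$. Here $C$ and $\kappa$ may depend on $n$. In particular, $K_n$ is a hyperbolic set.

By (H1), $f_n$ maps $\partial W^n$ into the interiors of cells or outside $X_n$. So $K_n\subset\operatorname{int}W^n$. By expansion there is $b>0$ such that, for all $z\in K_n$ and all $k$, the branch of $f_n^{-k}$ taking $f_n^k(z)$ to $z$ is defined on $D(f_n^k(z),4b)$ and has all its intermediate images in $W^n$.

Cover $K_n$ by finitely many discs $D(w_i,b)$, $w_i\in K_n$. Their images under these branches cover $K_n$. By Koebe distortion and (10), the diameters of the images have sum $O(\kappa^k)$. Hence $\mathcal H^1(K_n)=0$.

**Step 3: a cover that survives perturbation.** For an entire function $F$ and a set $E$, let $Z_n(F,E)$ be the set of points $z$ such that either

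* $F^k(z)\in W^n$ for all $k\ge0$, or
* for some $k\ge0$, $F^k(z)\in E$ and $F^i(z)\in W^n$ for all $i<k$.

We have $Z_q(f_q,\Sigma_q)=\Sigma_q$. For $n>q$, the polynomial $f_n$ is nonconstant by (H1), and
$$Z_n(f_n,\Sigma_n)\subset K_n\cup\bigcup_{k\ge0}f_n^{-k}(\Sigma_n).$$
In either case $Z_n(f_n,\Sigma_n)$ has $\sigma$-finite length. Cover it by open discs of diameters $d_i<2^{-n}$ with $\sum_ih(d_i)<2^{-n}$, and let $O_n$ be their union.

There is $\epsilon_n\in(0,1)$ such that
$$Z_n(F,E)\subset O_n\tag{11}$$
whenever $|F-f_n|\le\epsilon_n$ on $X_n$ and $E$ lies within distance $\epsilon_n$ of $\Sigma_n$.

Otherwise we could take points $z_i\in Z_n(F_i,E_i)\setminus O_n$ with errors tending to zero. Pass to a subsequence along which $z_i\to z$ and the times $k$ in the definition are constant or tend to infinity, counting the first alternative as $k=\infty$. Since $W^n$ and $\Sigma_n$ are compact, $z\in Z_n(f_n,\Sigma_n)\setminus O_n$. This is a contradiction.

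**Step 4: the next cell.** The slit annulus $\{R_n<|z|<R_{n+1}\}\setminus\Sigma_n$ contains $D_n$, and it is a rectangle in the coordinate $\log z$. Exhaust this rectangle by convex analytic Jordan domains, and let $V_n$ be the image of a sufficiently large one. Then:

* $D_n\subset\operatorname{int}V_n$;
* $W_n$ has area at most $2^{-n}$ and lies within $\epsilon_n$ of $\Sigma_n$;
* $\mathcal L_n+2^{-n}<\varphi_n$ on $W_n$, by (9);
* $\int_{\partial V_n}\varphi_n\,ds\le3A8^n$.

The last point holds because arc length on the boundaries converges to arc length on $\Sigma_n$, with the slit counted twice.

**Step 5: the next polynomial.** Apply Lemma 5 with $X=X_n\cup V_n$, $\varphi=\varphi_n$, and
$$g=f_n\ \text{ near }X_n,\qquad g=c_{n+q}=3T\ \text{ near }V_n .$$
Here $I\le4A8^n$. Fix $q$ so large that $4A\,16^{-q}<\pi$ and $4AC_14^{-q}<1$. Then, for every $n$,
$$\frac I{2\pi T}<2^{-n-1},\qquad C_1T^{-1/2}I<2^n.\tag{12}$$
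We set $f_{n+1}=F_k$ with $k$ large, and check the hypotheses at stage $n+1$.

*(H1)* follows from (a) and (b).

*(H2).* By (8), compactness, the old (H2) and Step 4, for large $k$ we have $\mathcal L_n[F_k]+2^{-n}<\varphi_j$ on $W_j$ for all $j\le n$. These walls lie in $\{|w|\le T\}$. The new wall $W_n$ meets $X$ only in $\partial X$, where $|F_k|>2T$. So by (c) and (12), preimages in $W_n$ add less than $2^{-n-1}$ to the sum. This gives the new (H2).

*(H3).* By change of variables,
$$\int\mathcal L_{n+1}[F_k]\,\beta\,dA=\sum_{j\le n}\int_{W_j}\varphi_j\,|F_k'|\,\beta(F_k)\,dA .$$
By (a), the sum over $j<n$ tends to $\int\mathcal L_n\beta\,dA<2^n$. By (d) and (12), the last term is eventually less than $2^n$.

*(H4).* The circle $\partial X_{n+1}$ lies in $W_n\cap\Sigma_n$. So (H4) follows from the new (H2) and (9).

We also take $k$ so large that
$$|f_{n+1}-f_n|\le2^{-n}\min_{j\le n}\epsilon_j\quad\text{on }X_n.\tag{13}$$
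This completes the induction.

## 6. Proof of Theorem C

By (13), the $f_n$ converge locally uniformly to an entire function $f$, and $|f-f_n|\le\epsilon_n$ on $X_n$. By (H1),
$$|f|\ge e^{R_n}\ \text{ on }\partial X_n,\qquad f(V_j)\subset D_{\sigma(j)}\subset\operatorname{int}V_{\sigma(j)}.\tag{14}$$
So $f$ is transcendental. Each cell lies in the Fatou set, and its iterates tend to infinity.

**Growth.** For $n\ge q$ and $z\in V_n$, we have $|f(z)|\le4\cdot16^q|z|$. The complement of these cells has finite area. This proves (3).

**The upper bound on dimension.** Let $Z$ be the set of points whose whole orbit lies in $\bigcup_nW_n$. Then $J(f)\subset Z$.

Let $z\in Z$. If its orbit is bounded, then $z\in Z_n(f,W_n)$ for all large $n$. If it is unbounded, let $n(k)$ be the least index with $f^k(z)\in W_{n(k)}$. Whenever $n=n(k)$ exceeds all earlier terms of this sequence, we have $z\in Z_n(f,W_n)$.

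In both cases, (11) shows that $z\in O_n$ for infinitely many $n$. Hence $Z\subset\bigcup_{n\ge m}O_n$ for every $m$, and so $\mathcal H^h(Z)=0$. In particular, $\dim_HJ(f)\le1$.

**A fact about curves.** Let $n\ge q$, let $\Gamma$ be a curve joining $D_n$ to $\partial X_{n+1}$, and put $b_k=\max_\Gamma|f^k|$. We claim that
$$\frac{\log b_k}k\to\infty.\tag{15}$$
The curve $f^k(\Gamma)$ meets $D_{n+kq}$, so it contains a point of modulus at most $a_k=4\cdot16^{n+kq}$. By (14), $b_1\ge e^{R_{n+1}}\ge32a_1$.

Suppose that $b_k\ge32a_k$. Since $R_{j+1}\le32R_j$ for all $j$, the curve $f^k(\Gamma)$ meets a circle $\partial X_j$ with $R_j\ge b_k/32$. Therefore
$$b_{k+1}\ge e^{b_k/32}\ge e^{a_k}\ge32a_{k+1}.$$
By induction, $\log b_{k+1}\ge a_k$ for all $k\ge1$, which proves (15).

**Fatou components are bounded and wandering.** Let $U_n$ be the Fatou component containing $V_n$, $n\ge q$. Suppose that it meets $\partial X_{n+1}$. Then it contains a curve $\Gamma$ as above. For large $k$, the functions $\log|f^k|$ are positive and harmonic on a fixed connected neighbourhood of $\Gamma$. Harnack's inequality gives $\log b_k=O(\log a_k)=O(k)$, contradicting (15). Thus $U_n\subset X_{n+1}$, and in particular the $U_n$ are distinct.

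Let $U$ be any Fatou component. Since $Z$ has no interior, some iterate maps $U$ into some $U_n$. As $f(U_n)\subset U_{n+q}$, the component $U$ is wandering. By (14), $f$ maps unbounded connected sets to unbounded connected sets. Hence $U$ is bounded. Moreover, $\sup_U\log^+|f^k|=O(k)$.

**Fatou components are simply connected.** Otherwise some Jordan curve in a component $U$ bounds a domain $\Omega$ that meets $J(f)$. By the maximum principle, $\sup_\Omega\log^+|f^k|=O(k)$. By the blowing-up property of Julia sets, any compact set that avoids the exceptional point of $f$, if there is one, lies in some iterated image of $\Omega$. Apply this to a curve from $D_q$ to $\partial X_{q+1}$. The result contradicts (15).

**The Julia set is connected.** This now follows from a criterion of Kisaka [Ki]; we recall the argument. Suppose that $J(f)$ is the disjoint union of nonempty closed sets $J_1$ and $J_2$. Each Fatou component is bounded and simply connected, so its boundary is connected and lies in one $J_i$.

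Let $H_i$ be the union of $J_i$ and the components whose boundary lies in $J_i$. These two sets partition $\mathbb C$. A segment from a point of $H_i$ to a point outside $H_i$ must meet $J_i$. As $J_i$ is closed, it follows that $H_i$ is closed. This contradicts the connectedness of $\mathbb C$, and proves (1).

Since $J(f)$ is connected and is not a point, $\dim_HJ(f)=1$.

**Packing dimension.** Let $M(r,f)$ be the maximum modulus. Bergweiler [Be, Theorem 1.1] proved that $\dim_PJ(f)=2$ for every transcendental entire function that has no multiply connected Fatou component and satisfies
$$\frac{\log\log M(r,f)}{\log\log r}\to\infty .$$
By (14), $\log M(r,f)\ge r/32$ for large $r$, so his theorem applies. This proves (2) and completes the proof. $\square$

## References

[Ba] I. N. Baker, *The domains of normality of an entire function*, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975), 277–283.

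[BKZ] K. Barański, B. Karpińska, A. Zdunik, *Hyperbolic dimension of Julia sets of meromorphic maps with logarithmic tracts*, Int. Math. Res. Not. 2009, 615–624.

[Be] W. Bergweiler, *On the packing dimension of the Julia set and the escaping set of an entire function*, Israel J. Math. 192 (2012); arXiv:1101.3479.

[BK] W. Bergweiler, B. Karpińska, *On the Hausdorff dimension of the Julia set of a regularly growing entire function*, Math. Proc. Cambridge Philos. Soc. 148 (2010), 531–551.

[BRS] W. Bergweiler, P. J. Rippon, G. M. Stallard, *Dynamics of meromorphic functions with direct or logarithmic singularities*, Proc. Lond. Math. Soc. 97 (2008), 368–400.

[Bi] C. J. Bishop, *A transcendental Julia set of dimension 1*, Invent. Math. 212 (2018), 407–460.

[Bo] R. Bowen, *Hausdorff dimension of quasicircles*, Publ. Math. IHÉS 50 (1979), 11–25.

[Bu] J. Burkart, *Transcendental Julia sets with fractional packing dimension*, arXiv:1905.07811.

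[BL] J. Burkart, K. Lazebnik, *Transcendental Julia sets of minimal Hausdorff dimension*, arXiv:2109.05001.

[EL] A. Eremenko, M. Lyubich, *Examples of entire functions with pathological dynamics*, J. London Math. Soc. 36 (1987), 458–468.

[GX] Y. Gao, L. Xu, *Dimension dichotomy of connected Julia sets*, arXiv:2612.05621.

[Ki] M. Kisaka, *On the connectivity of Julia sets of transcendental entire functions*, Ergodic Theory Dynam. Systems 18 (1998), 189–205.

[PRS] F. Przytycki, J. Rivera-Letelier, S. Smirnov, *Equality of pressures for rational functions*, Ergodic Theory Dynam. Systems 24 (2004), 891–914.

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[St] G. M. Stallard, *The Hausdorff dimension of Julia sets of entire functions II*, Math. Proc. Cambridge Philos. Soc. 119 (1996), 513–536.

[To] X. Tolsa, *Painlevé's problem and the semiadditivity of analytic capacity*, Acta Math. 190 (2003), 105–149.

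[Wa] J. Waterman, *Wiman–Valiron discs and the dimension of Julia sets*, arXiv:1910.08474.

[Zd] A. Zdunik, *Parabolic orbifolds and the dimension of the maximal measure for rational maps*, Invent. Math. 99 (1990), 627–649.

[Zh] X. Zhang, *A generalized family of transcendental functions with one dimensional Julia sets*, arXiv:1909.02652.
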